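# One Gaussian for all channels: a short proof of the Brascamp–Lieb theorem of Liu, Courtade, Cuff and Verdú

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Courtade, Cuff and Verdú extended the Brascamp–Lieb inequality to noisy channels and proved that Gaussians are optimal in its entropic form, with conditioning and a covariance constraint. We give a short proof. We add Gaussian noise to the input at a rate equal to the inverse of its current Fisher information matrix, and rescale. The input entropy stays constant, while the covariance and the output entropy of every Gaussian channel can only decrease. The limit is a single Gaussian that does at least as well as the original input on every term at once.

## 1. The theorem, earlier proofs, and what is new

The forward Brascamp–Lieb theorem of [1] has two parts: a duality between functional and entropic inequalities ([1, Theorem 1]), and Gaussian optimality ([1, Theorems 2 and 5]). The duality is a short consequence of Gibbs' inequality. The difficulty lies in Gaussian optimality, which we take as the main theorem and prove in Sections 2 and 3. Section 4 proves the duality and combines the two parts. We do not treat the companion reverse inequality.

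### Statement

Logarithms are natural. For $S\succeq0$, let $Z_S\sim\mathcal N(0,S)$ be independent of all other variables, and put
$$\gamma(S)=h(Z_S)=\tfrac12\log\det(2\pi eS)\in[-\infty,\infty).$$
Let $X$ take values in $\mathbb R^n$ and $U$ in any measurable space, with $\Sigma_{X|U}=\mathbb E\operatorname{Cov}(X|U)$ finite.

Fix Gaussian channels $Y_j=B_jX+Z_{N_j}$, where $B_j$ is any matrix with $n$ columns and $N_j\succeq0$. (Noise means do not affect entropies.) Fix $M\succeq0$, $c_0\ge0$ and $c_1,\dots,c_m>0$, and define
$$F(X,U)=-h(X|U)+\sum_{j=1}^m c_j\,h(Y_j|U)+c_0\operatorname{tr}(M\Sigma_{X|U}),$$
with $F=+\infty$ if $h(X|U)=-\infty$. Let $\Phi(K)$ be the value of $F$ when $X\sim\mathcal N(0,K)$ and $U$ is constant.

**Theorem A** ([1, Theorems 5 and 2]).

1. For every $\Sigma\succeq0$,
$$\inf_{\Sigma_{X|U}\preceq\Sigma}F(X,U)=\inf_{0\preceq K\preceq\Sigma}\Phi(K).$$
The same holds with the upper bound $\Sigma$ dropped on both sides.
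2. If every $N_j\succ0$ and $\Sigma\succ0$, the constrained infimum is finite and is attained by a Gaussian $X$ and a constant $U$.

The condition $\Sigma\succ0$ is implicit in [1], since otherwise $F=+\infty$ on the whole constraint set.

### Earlier proofs

The proof in [1], completed in [2], is the only one I know of in this generality. It uses the doubling method of Lieb [3] and Geng and Nair [4], and has five components:

- existence of a minimizer among all joint laws of $(X,U)$;
- a two-letter inequality for rotated copies of minimizers;
- differentiation of the optimal value in the coefficients, valid for almost every choice of them;
- the Darmois–Skitovich characterization of Gaussian laws;
- a vanishing-noise limit to reach degenerate channels.

The classical case, with no noise and no covariance constraint, also has proofs by optimal transport [5], heat flow [6, 7, 8] and stochastic control [9]. The transport proof rests on Brenier's theorem. The heat-flow and control proofs first find a Gaussian optimizer and use its stationarity equation. They need a further argument when no optimizer exists, such as splitting along critical subspaces (see [9, §4]). Perturbation proofs of related two-channel inequalities [10, 11] also start from a Gaussian optimizer.

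A very short transport argument for the noiseless, unconstrained case appears in [12]. The version dated January 30, 2019 uses the identity $\det(Q^\top HQ)^2=\det(Q^\top H^2Q)$ for $H\succ0$ and $Q$ with orthonormal columns. This fails for $H=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $Q=(1,0)^\top$.

### What is new

We prove a stronger statement that involves no optimization problem.

**Theorem B.** For every $(X,U)$ with $\Sigma_{X|U}$ finite, there is a matrix $K$ such that
$$0\preceq K\preceq\Sigma_{X|U},\qquad \gamma(K)=h(X|U),$$
and, simultaneously for all $k\ge1$, all $B\in\mathbb R^{k\times n}$ and all $N\succeq0$,
$$\gamma(BKB^\top+N)\le h(BX+Z_N\,|\,U).\tag{1}$$

The proof uses none of the five components above, and no transport map, stochastic calculus or Gaussian optimizer. It integrates three classical facts about Fisher information along one matrix differential equation. We prove those facts in Section 2. Apart from basic calculus and basic properties of entropy, we quote only Peano's existence theorem and the weak lower semicontinuity of relative entropy.

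Zamir and Feder [13] proved a comparison like (1) when $X$ has independent scalar coordinates. Aras and Courtade [14] derived general Gaussian comparisons from the forward–reverse Brascamp–Lieb theorem, but there the Gaussian is chosen after the maps and weights are fixed. To my knowledge, Theorem B and this way of proving Gaussian optimality are new.

The method has two ancestors. Choosing noise rates by a differential equation goes back to the Stam–Blachman proof of the entropy power inequality [15, 16]. Continually renormalizing a flow by a matrix is familiar from Eldan's stochastic localization [17], which uses the covariance.

## 2. Classical facts about Fisher information

Replacing $X$ by $X-\mathbb E[X|U]$ changes no conditional entropy. So assume from now on that
$$C:=\Sigma_{X|U}=\mathbb E XX^\top.$$
For a square-integrable vector $W$, which will be $X$ or $BX$, put
$$H_W(S)=h(W+Z_S\,|\,U).$$
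Conditioning reduces entropy, and Gaussians maximize entropy for given second moments. Therefore
$$\max\{h(W|U),\gamma(S)\}\le H_W(S)\le\gamma(\mathbb EWW^\top+S).\tag{2}$$

For $S\succ0$, the conditional Fisher information matrix of $W+Z_S$ is
$$J_W(S)=\mathbb E\rho\rho^\top,\qquad\text{where}\quad\rho=S^{-1}\,\mathbb E[Z_S\mid W+Z_S,\,U].$$
Jensen's inequality gives $0\preceq J_W(S)\preceq S^{-1}$.

**Lemma 1.**

(a) (De Bruijn's identity [15].) On $\{S\succ0\}$, the function $H_W$ is $C^1$, and its derivative in a symmetric direction $A$ is $\frac12\operatorname{tr}(J_W(S)A)$. In particular, $J_W$ is continuous.

(b) For $N,A\succeq0$, we have $H_W(N+\varepsilon A)\downarrow H_W(N)$ as $\varepsilon\downarrow0$.

*Proof.* It suffices to treat constant $U$. The general case follows by averaging over $U$, using the bound $J_W(S)\preceq S^{-1}$ and dominated convergence in (a), and monotone convergence in (b).

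(a) Let $\varphi_S$ be the density of $Z_S$. Then $W+Z_S$ has density $p_S(x)=\mathbb E\varphi_S(x-W)$. Differentiating gives
$$\rho=-\nabla\log p_S(W+Z_S),\qquad \partial_Ap_S=\tfrac12\operatorname{tr}(A\nabla^2p_S).$$
Locally uniformly in $S$, there are constants $a,b>0$ with
$$p_S+|\nabla p_S|+|\nabla^2p_S|\le a\,p_{bI},\qquad|\log p_S(x)|\le a(1+|x|^2).$$
The first bound is inherited from $\varphi_S$. The second follows from $\mathbb E\log\varphi_S(x-W)\le\log p_S(x)\le\log\varphi_S(0)$.

Since $p_{bI}$ has finite second moments, dominated convergence shows that $H_W$ is $C^1$, with
$$\partial_AH_W=-\tfrac12\int(1+\log p_S)\operatorname{tr}(A\nabla^2p_S)=\tfrac12\int\frac{\nabla p_S^\top A\nabla p_S}{p_S}=\tfrac12\operatorname{tr}(J_W(S)A).$$
The integration by parts is valid because the field $(1+\log p_S)A\nabla p_S$ and its divergence are integrable.

(b) Let $V_\varepsilon=W+Z_{N+\varepsilon A}\in\mathbb R^k$. Its entropy is nondecreasing in $\varepsilon\ge0$, and
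$$h(V_\varepsilon)=\tfrac k2\log2\pi+\tfrac12\mathbb E|V_\varepsilon|^2-D(P_{V_\varepsilon}\|\mathcal N(0,I)).$$
Weak lower semicontinuity of $D$ gives $\limsup_{\varepsilon\downarrow0}h(V_\varepsilon)\le h(V_0)$. ∎

**Lemma 2.** Let $S\succ0$ and $J=J_X(S)$.

(a) (Cramér–Rao.) $J$ is invertible and $J^{-1}\preceq C+S$.

(b) (Fisher information inequality [15, 16, 18].) If $B\in\mathbb R^{k\times n}$, $N\succeq0$ and $T=BSB^\top+N\succ0$, then
$$\operatorname{tr}\big(J_{BX}(T)\,(BJ^{-1}B^\top+N)\big)\le k.$$

*Proof.* Write $Z=Z_S$, $V=X+Z$ and $\rho=S^{-1}\mathbb E[Z|V,U]$.

(a) We have $\mathbb E\rho V^\top=S^{-1}\mathbb EZV^\top=I$. So no nonzero linear functional of $\rho$ vanishes almost surely, and $J\succ0$. Then
$$0\preceq\mathbb E(V-J^{-1}\rho)(V-J^{-1}\rho)^\top=C+S-J^{-1}.$$

(b) Put
$$Z'=Z_N,\qquad G=BZ+Z'\sim\mathcal N(0,T),\qquad Y=BV+Z'=BX+G.$$
Then $J_{BX}(T)=\mathbb E\eta\eta^\top$, where $\eta=T^{-1}\mathbb E[G|Y,U]$. Gaussian regression gives
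$$\mathbb E[S^{-1}Z\mid G,X,U]=B^\top T^{-1}G,\qquad\mathbb E[Z'\mid G,X,U]=NT^{-1}G.$$
Also $\rho=\mathbb E[S^{-1}Z\mid V,Z',U]$, because $Z'$ is independent of $(Z,V,U)$. Since $Y$ is a function of $(G,X)$ and also of $(V,Z')$, the tower property yields
$$\mathbb E[\rho|Y,U]=B^\top\eta,\qquad\mathbb E[Z'|Y,U]=N\eta.$$

Let $L=BJ^{-1}B^\top+N$. It has the same kernel as $T$, so it is invertible. The vector $\xi=BJ^{-1}\rho+Z'$ satisfies $\mathbb E\xi\xi^\top=L$ and $\mathbb E[\xi|Y,U]=L\eta$. By Jensen's inequality, $LJ_{BX}(T)L\preceq L$. Multiply on both sides by $L^{-1/2}$ and take traces. ∎

## 3. The proof

The idea is as follows. By the two lemmas, adding noise at rate $J^{-1}$ raises the entropy of the input by exactly $\frac12$ per dimension per unit time. It raises the entropy of every linear image by at most $\frac12$ per dimension. Rescaling by $e^{-t/2}$ lowers each entropy at exactly that rate, and shrinks the original $X$ to zero.

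### Proof of Theorem B

**The flow.** Fix $\varepsilon>0$. By Peano's theorem, the equation
$$S'(t)=J_X(S(t))^{-1},\qquad S(0)=\varepsilon I\tag{3}$$
has a local solution, since its right side is continuous on the positive definite cone. Take any maximal solution.

Lemma 2(a) gives $0\preceq S'\preceq C+S$. So $S$ is nondecreasing and $e^{-t}(C+S)$ is nonincreasing. On bounded time intervals, $S$ therefore stays in a compact subset of the cone, and the solution exists for all $t\ge0$. With $K_t=e^{-t}S(t)$, we have
$$0\preceq K_t\preceq C+\varepsilon I.\tag{4}$$

**The input.** By Lemma 1(a) and (3), $\frac{d}{dt}H_X(S(t))=\frac n2$. Hence, by (2),
$$h(X|U)\le H_X(\varepsilon I)=H_X(S(t))-\tfrac{nt}2\le\gamma(e^{-t}C+K_t).\tag{5}$$

**The outputs.** Fix $B$ and $N$. We may assume $BB^\top+N\succ0$, since otherwise the left side of (1) is $-\infty$ for every $K$. Put
$$T(t)=BS(t)B^\top+e^tN,\qquad\text{so that}\qquad T'(t)=BJ_X(S(t))^{-1}B^\top+e^tN.$$
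Lemma 1(a) and Lemma 2(b), applied with noise covariance $e^tN$, give $\frac d{dt}H_{BX}(T(t))\le\frac k2$. Hence, by (2),
$$\gamma(BK_tB^\top+N)=\gamma(T(t))-\tfrac{kt}2\le H_{BX}(T(t))-\tfrac{kt}2\le H_{BX}(N+\varepsilon BB^\top).\tag{6}$$

**The limit.** For each $\varepsilon$, stop the corresponding flow at $t=1/\varepsilon$. By (4), the resulting matrices $K_t$ converge along some sequence $\varepsilon\downarrow0$ to a matrix $K$ with $0\preceq K\preceq C$. Neither $B$ nor $N$ enters this choice.

The function $\gamma$ is continuous with values in $[-\infty,\infty)$. So (6) and Lemma 1(b) give (1), while (5) gives $h(X|U)\le\gamma(K)$. The reverse inequality is (1) with $B=I$ and $N=0$. ∎

### Proof of Theorem A

Given $(X,U)$, take $K$ from Theorem B. Comparing term by term gives $F(X,U)\ge\Phi(K)$. Since $K\preceq\Sigma_{X|U}$, the Gaussian satisfies the covariance constraint whenever $(X,U)$ does. Gaussians are themselves admissible, so part 1 follows, with or without the constraint.

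If every $N_j\succ0$, then
$$\Phi(K)=-\gamma(K)+\sum_jc_j\,\gamma(B_jKB_j^\top+N_j)+c_0\operatorname{tr}(MK)$$
is continuous from the compact set $\{0\preceq K\preceq\Sigma\}$ to $(-\infty,+\infty]$. It is finite at $K=\Sigma\succ0$, so it attains a finite minimum. This proves part 2. ∎

## 4. Duality and the functional inequality

The idea in this section is the Legendre duality of Carlen and Cordero-Erausquin [8], also used in [1]. We write it as one exchange of suprema. Using test functions that are bounded above lets the same argument cover infinite reference measures.

Let $Q$ and $R_j$ be $\sigma$-finite measures on arbitrary measurable spaces. Fix arbitrary channels from $X$ to $Y_j$, and write $T_jg(x)=\mathbb E[g(Y_j)|X=x]$. Let $P_j$ be the law of $Y_j$ when $X\sim P$.

Put $D(P\|\mu)=\int\log\frac{dP}{d\mu}\,dP$, where $dP/d\mu=+\infty$ on a $\mu$-null set carrying the singular part of $P$. In this section, integrals and sums of the form $\infty-\infty$ are read as $-\infty$. For a probability measure $\mu$, this is the usual relative entropy.

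We use Gibbs' inequality:
$$\int g\,dP\le D(P\|\mu)\qquad\text{if }\int e^g\,d\mu\le1\text{ and }g^+\in L^1(P).\tag{7}$$
It is trivial if the left side is $-\infty$. Otherwise, integrate $\log p\ge g+1-e^g/p$ against $P$, where $p=dP/d\mu$.

**Theorem C** ([1, Theorem 1]). For $d\in\mathbb R$ and $c_j>0$, the following are equivalent.

(i) For all measurable $f_j\ge0$ with $\|f_j\|_{1/c_j}:=(\int f_j^{1/c_j}dR_j)^{c_j}<\infty$,
$$\int\exp\Big(\sum_jT_j\log f_j\Big)dQ\le e^d\prod_j\|f_j\|_{1/c_j}.$$

(ii) For all probability measures $P$ with $D(P\|Q)$ finite,
$$\sum_jc_jD(P_j\|R_j)\le D(P\|Q)+d.$$

*Proof.* Let $P$ range as in (ii). Let $g=(g_j)$ range over tuples of $[-\infty,\infty)$-valued functions that are bounded above and satisfy $\int e^{g_j}dR_j\le1$. Put $\phi_g=\sum_jc_jT_jg_j$ and
$$\Lambda(P,g)=\int\phi_g\,dP-D(P\|Q)=\sum_jc_j\int g_j\,dP_j-D(P\|Q).$$
Then
$$\sup_P\Lambda=\log\int e^{\phi_g}dQ,\qquad\sup_g\Lambda=\sum_jc_jD(P_j\|R_j)-D(P\|Q).$$
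Both upper bounds follow from (7). To approach the first supremum, take $dP\propto e^{\phi_g}1_E\,dQ$, where $E$ increases to $\{\phi_g>-\infty\}$ through sets of finite measure on which $\phi_g$ is bounded. To approach the second, take $g_j=\min\{\log(dP_j/dR_j),\ell\}$ and let $\ell\to\infty$.

Substitute $f_j=e^{c_jg_j}$. By homogeneity and monotone convergence, (i) says that $\int e^{\phi_g}dQ\le e^d$ for every such $g$. So (i) and (ii) both say that $\Lambda\le d$ everywhere. ∎

**Corollary** ([1, §IV-B]). Suppose $Y_j=B_jX+Z_{N_j}$ with $B_jB_j^\top+N_j\succ0$. Let each of $Q,R_1,\dots,R_m$ be Lebesgue measure or a nondegenerate Gaussian measure. If (i) holds whenever the $f_j$ are exponentials of polynomials of degree at most two, then it holds for all $f_j$.

*Proof.* For $X\sim P$ with finite entropy and second moments,
$$\Delta(P):=D(P\|Q)-\sum_jc_jD(P_j\|R_j)=-h(X)+\sum_jc_jh(Y_j)+\mathbb E\,r(X),$$
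where $r$ is a fixed polynomial of degree at most two.

If $P$ is a nondegenerate Gaussian, the hypothesis applies to $f_j=(dP_j/dR_j)^{c_j}$, and (7) gives $\Delta(P)\ge-d$. Translating $P$ shows that the quadratic part of $r$ is positive semidefinite.

For general $P$ as above, Theorem B now gives $\Delta(P)\ge\Delta(\mathcal N(\mathbb EX,K))\ge-d$. The sets $E$ in the preceding proof can be taken bounded, so these $P$ suffice to prove (i). ∎

## 5. Remarks

**Infinite second moments.** If $c_0M=0$ and there is no constraint, $F$ makes sense without second moments, provided its entropy integrals converge absolutely. Such inputs do not lower the infimum. To see this, condition on $|X|\le\ell$ and let $\ell\to\infty$. The unnormalized densities of $(X,U)$, $(Y_j,U)$ and $U$, taken with respect to Lebesgue measure and the original law of $U$, increase to the original densities. Since $|s\log s|\le q+q|\log q|$ for $0\le s\le q$, all the conditional entropies converge by dominated convergence.

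**Independent blocks.** Suppose $U$ is constant and $X=(X_1,\dots,X_r)$ has independent blocks of finite entropy. Then $J_X(\bigoplus S_i)=\bigoplus J_{X_i}(S_i)$, so (3) has a block-diagonal solution and we may take $K=\bigoplus K_i$. By (1), $\gamma(K_i)\le h(X_i)$. These inequalities sum to an equality, so each is an equality. The same proof therefore gives the Zamir–Feder inequality [13] and Gaussian optimality in the Anantharam–Jog–Nair inequality [19].
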